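# Fibonacci lattices minimize quasi-Monte Carlo energies on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the tensor product energies on $\mathbb T^2$ that describe the periodic $L_2$-discrepancy, the diaphony and the worst-case error of quasi-Monte Carlo integration. For every sufficiently large Fibonacci number $N$, we show that the Fibonacci lattice is the unique minimizer of these energies among $N$-point permutation sets. If the weight of the underlying Sobolev space is below an absolute constant, it is also the unique minimizer among all $N$-point configurations. For smoothness one, this establishes the conjectured global optimality of Fibonacci lattices for all but finitely many $N$. The proof writes the energy as a sum over maximal empty rectangles.

## 1 Introduction

### 1.1 The quasi-Monte Carlo energy

Let $K$ be the $1$-periodic function with $K(t)=\frac12(t^2-t+\frac16)$ on $[0,1]$, and let $f_p=1+pK$ for $p>0$. For a multiset $X$ of $N$ points $(x_i,y_i)\in\mathbb T^2$, put
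$$E_p(X)=\sum_{i,j}f_p(x_i-x_j)f_p(y_i-y_j)=N^2+p\,(I_1(X)+I_2(X))+p^2I(X).\tag{1.1}$$
Here $I_1=\sum K(x_i-x_j)$, $I_2=\sum K(y_i-y_j)$ and $I=\sum K(x_i-x_j)K(y_i-y_j)$.

The quantity $N^{-2}E_p-1$ is the squared worst-case error of the quasi-Monte Carlo rule in the periodic Sobolev space $H^1_{\rm mix}$ with weight $p$. Up to normalization, $p=6$ gives the squared periodic $L_2$-discrepancy and $p=4\pi^2$ the squared diaphony [7, 8]. Two configurations are *equivalent* if they differ by translations, reflections and an exchange of coordinates.

### 1.2 Permutation sets and the Fibonacci conjecture

A *permutation set* has the form $\{(i/N,\pi(i)/N)\}$ for a permutation $\pi$ of $\{0,\dots,N-1\}$. All such sets have the same $I_1$ and $I_2$. For a Fibonacci number $N=F_n$, the choice $\pi(i)=F_{n-1}i \bmod N$ gives the *Fibonacci lattice* $\Phi_n$.

Hinrichs and Oettershagen [7] proved by computer that $\Phi_n$ is the global minimizer for $N\le13$ and $p\in\{1,6\}$. Their results support the conjecture that this holds for all $n$. Nagel [8] treated $N=5$, $p\le9$ by linear programming. Bilyk, Nagel and Ruohoniemi [2] treated $N=3,5$ for wide classes of potentials, and showed that lattices are optimal within their own permutation type.

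Haase and Nagel [6] computed the energy of $\Phi_n$ exactly. They state as an open problem whether $\Phi_n$ minimizes $E_p$ for all $p$ below some positive constant. For a different criterion, the dispersion, optimality is due to Breneis and Hinrichs [3].

### 1.3 Main results

**Theorem 1.1.** There are $n_0$ and $c>0$ such that, for $n\ge n_0$ and $N=F_n$, every $N$-point permutation set $X$ that is not equivalent to $\Phi_n$ satisfies
$$I(X)\ge I(\Phi_n)+c/N.$$
Thus, among permutation sets, $\Phi_n$ is the unique minimizer of $E_p$ for every $p>0$, and in particular of the periodic $L_2$-discrepancy and the diaphony.

**Theorem 1.2.** There are $n_0$ and $p_0>0$ such that, for all $n\ge n_0$ and $0<p\le p_0$, the lattice $\Phi_n$ minimizes $E_p$ among all $F_n$-point configurations in $\mathbb T^2$. It is the only minimizer up to equivalence.

We do not compute $n_0$ or $p_0$. The remaining finitely many $n$, and the case $p=6$ for arbitrary configurations, are not settled here.

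The proof has four parts.

- In §2 we write $I(X)$ as a constant plus a sum of local terms, indexed by the maximal empty rectangles of $X$.
- In §3 we show that these terms are nonnegative and vanish only at golden proportions.
- The thinnest rectangles of $\Phi_n$ are visibly not golden. In §4 we show that no competitor can profit from this.
- In §5 we bound the gradient of $I$ at a permutation set by its excess energy, and conclude by convexity.

The Haar expansion in §2 is an adaptive form of Roth's method [9]. The combinatorics of maximal empty rectangles is Guéritaud's description [5] of Agol's veering triangulations [1], and the term "hinge" comes from [4]. Adding telescoping terms to obtain a pointwise inequality is a standard device in ergodic optimization. All decimal constants below are values of, or bounds for, explicit elementary expressions.

## 2 The energy as a sum over empty boxes

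### 2.1 Triangles, boxes and steps

Let $X$ be a permutation set with $N\ge3$. Dilate it by $N$ and extend it periodically to a subset of $\mathbb Z^2$. All objects are counted modulo $N\mathbb Z^2$.

Fix a point $\mathbf t$ and a non-integer *depth* $H\in(1,N)$. Among the points with $y_{\mathbf t}-H<y<y_{\mathbf t}$, let $\mathbf l,\mathbf r$ be nearest to $\mathbf t$ in abscissa on the left and on the right. We call $(\mathbf l,\mathbf t,\mathbf r)$ a *top triangle*. As $H$ increases, we obtain the *chain* of top triangles with apex $\mathbf t$. Rotation by $180^\circ$ defines *bottom triangles*. There are $2N$ chains in all.

A top triangle persists until a point $\mathbf b$ with $x_{\mathbf l}<x_{\mathbf b}<x_{\mathbf r}$ appears, at some depth $h\le N$. The rectangle $[x_{\mathbf l},x_{\mathbf r}]\times[y_{\mathbf b},y_{\mathbf t}]$ is a *box*, of width $w$ and height $h$. Boxes are exactly the empty rectangles with sides at most $N$ and a point in the relative interior of each side. We have $w=2$ if and only if $h=N$, and $h=2$ if and only if $w=N$.

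A box has two *wide faces* $\mathbf{ltr},\mathbf{lbr}$ and two *tall faces* $\mathbf{lbt},\mathbf{btr}$. Every triangle is a wide face of exactly one box. It is also a tall face of exactly one box, unless it is one of the $2N$ *initial* triangles of width $N$. When $h=N$, the tall faces are degenerate.

Reflect so that $x_{\mathbf b}\le x_{\mathbf t}$. The four points cut the width into gaps $(a,b,c)$ from left to right, and the height into gaps $(a',b',c')$ from bottom to top. The box is a *hinge* if $y_{\mathbf r}\le y_{\mathbf l}$. If $b=0$, we choose the reflection that makes it one.

A face has a vertex at a corner of its bounding rectangle. Listing its gaps from that corner, as ($x$-gaps $\mid$ $y$-gaps), gives:

| | wide faces | tall faces |
|---|---|---|
| hinge | $(c,a+b\mid b',c')$, $(a,b+c\mid b',a')$ | $(b,a\mid c',a'+b')$, $(b,c\mid a',b'+c')$ |
| non-hinge | $(a+b,c\mid b',c')$, $(b+c,a\mid b',a')$ | $(b,a\mid b'+c',a')$, $(b,c\mid a'+b',c')$ |

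A *step* is a box together with one of its wide faces. Its *ratios* are $(s,t)=(c/w,a'/h)$ for the top face and $(s,t)=(a/w,c'/h)$ for the bottom face. That face has height $(1-t)h$ and occurs for $(1-t)h<H<h$. The two tall faces have widths $(1-s)w$, one for each step. We put $\nu=s(1-s)w^3$. A prime on a step quantity refers to the other step of the same box.

### 2.2 An adapted Haar expansion

On the unit torus, let $\beta(x)=\frac12-\{x\}$ and $\mathcal D(x,y)=\sum_i\beta(x-x_i)\beta(y-y_i)$. Then $I=\iint\mathcal D^2$.

For a top triangle and a half-integer $H\in(0,h)$, consider the horizontal line at depth $H$ below $\mathbf t$. Let $m_-$ and $m_+$ be the means of $\mathcal D$ on this line over the left and right $x$-gaps of the triangle, and put
$$S(H)=Ns(1-s)w^2(m_+-m_-).$$
Bottom triangles are treated by rotation.

Moving the line up past the $i$th point adds $\beta(x-x_i)$ to the values of $\mathcal D$ at the centres of grid cells. This function is linear across an empty box, so $S$ is affine with slope $\nu/2$. Extend it to real $H$, and set
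$$\sigma=S\big((1-t)h/2\big),\qquad \tilde\sigma=S(h/2)=\sigma+\nu th/4 .$$
Degenerate faces get $\sigma=0$. For $w=2$ we have $S(H)=H-N/2$, so $\tilde\sigma=0$.

Expressing these quantities through the means of $\mathcal D$ over the three gaps, at mid-height of the box, shows that the tall faces have $\sigma$-values
$$(1-s)\tilde\sigma'+s'\tilde\sigma\qquad\text{and}\qquad(1-s')\tilde\sigma+s\tilde\sigma'.\tag{2.1}$$
Their sum is $\tilde\sigma+\tilde\sigma'$.

**Lemma 2.1.** Let $m=(2-t)h/2$ and $\mathcal E=th\,S(m)^2/\nu+\nu(th)^3/48$. Then
$$I(X)=\frac1{2N^4}\sum_{\rm steps}\mathcal E-\frac1{144}+\frac1{72N^2}.$$

*Proof.* On a grid cell with centre $(x_c,y_c)$, the function $\mathcal D$ equals its central value plus $N(x-x_c)(y-y_c)$. Hence $I=N^{-2}\sum_{\rm centres}\mathcal D^2+1/(144N^2)$.

Cut a horizontal circle through cell centres at the abscissas of the points, in order of their height above it. Every cut after the first splits one arc and corresponds to a top triangle. The associated Haar functions form an orthogonal basis of the mean-zero step functions. So the sum of $\mathcal D^2$ over the centres on this circle is $N^{-2}\sum S^2/\nu$.

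Sum over the circles, and average with the same formula for bottom triangles. A step contributes $\mathcal E-\nu th/48$. Finally, $3\nu=w^3-(sw)^3-((1-s)w)^3$ telescopes on every circle, so $\sum\nu th=\frac23N(N^3-N)$. ∎

### 2.3 The slack of a step

Let $\varphi=(1+\sqrt5)/2$ and
$$s_0=\varphi^{-2},\quad\kappa=\tfrac12\varphi^{-3},\quad\gamma=\varphi/\sqrt5,\quad\alpha=\tfrac38\sqrt5,\quad\bar\alpha=1-\alpha,\quad e_0=1/(60\sqrt5).$$
Put $\beta_1=4\alpha-\varepsilon\varphi^{-3}$ and $\beta_2=\gamma+\varepsilon\varphi$, where $\varepsilon$ is determined by $(\beta_1+\beta_2)\log\varphi=2$. Numerically, $\varepsilon\approx0.056777$, $\beta_1\approx3.340699$ and $\beta_2\approx0.815474$.

Write $L(z)=-\log(1-z)$ and $\mathcal H(s)=-s\log s-(1-s)\log(1-s)$. To a step we attach
$$A=\frac{wh}{\varphi^2\gamma N},\quad P=\varphi^2tA,\quad M=\frac{(2-t)A}{\varphi},\quad Q=\varphi^3s(1-s),\quad V=\frac{\gamma\mathcal H(s)}{\log\varphi}.$$
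Define $D$ by $S(m)=\nu(\kappa m+thD/4)$. The *golden step* is $(s,t,A,D)=(s_0,s_0,1,0)$; there $P=M=Q=V=1$. The *slack* of a step is $Z^+=Z+r$, where $r=\frac34QP^3D^2$ and
$$Z=QP(\alpha M^2+\bar\alpha P^2)-3VP+\beta_1L(t)+\beta_2L(s)+\varepsilon J,$$
$$J=\min(s,1-2s)\min(A,2)-s\min((1-t)A,2).$$
When $w=N$ we omit the second term of $J$, which only increases $Z$.

**Proposition 2.2.** For every permutation set,
$$I(X)\ge e_0\log_\varphi N+\frac{\kappa(1-N^{-2})}{12}-\frac1{144}+\frac1{72N^2}+\frac{e_0}{2N}\sum_{\rm steps}Z^+.$$
Equality holds if every box has $a=c$ and $A\le2$.

*Proof.* Completing the square gives
$$\mathcal E=e_0N^3\big[QP(\alpha M^2+\bar\alpha P^2)+r\big]+\kappa\big[h^2\tilde\sigma-(1-t)^2h^2\sigma\big].$$
By (2.1), the last bracket sums to $-\sum_{\rm initial}\sigma$, and so does $\tilde\sigma-\sigma$. This sum is therefore $\frac14\sum\nu th=N^2(N^2-1)/6$.

Logarithms of widths and heights telescope, so $\sum L(s)=\sum L(t)=2N\log N$. Each cut of a circle increases the entropy of its partition by $w\mathcal H(s)/N$, so $\sum VP=2N\log_\varphi N$.

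It remains to show that $\sum J\le0$. For a face $\tau$, let $A_\tau$ be the area of its bounding rectangle, normalized like $A$, and put
$$\chi(\tau)=\frac{\text{smaller $x$-gap}}{\text{width}}\cdot\min(A_\tau,2).$$
We have $\min(a,b)+\min(b,c)\ge\min(a,w-2a)+\min(c,w-2c)$. Consequently $J+J'\le\sum_{\rm tall}\chi-\sum_{\rm wide}\chi$, with initial triangles omitted. The right side sums to zero. Equality holds under the stated conditions. ∎

## 3 The golden step has the smallest slack

In this section $s,t,A$ are real variables. Put
$$\delta=s-s_0,\quad q=Q^{1/3},\quad u=qP,\quad v=qM,\quad \rho=\frac uv=\frac{\varphi^3t}{2-t},\quad G(v)=\frac{(v-1)^2(v+2)}v,$$
and write $\bar u=u-1$, $\bar v=v-1$. Note that $Q=1+\delta-\varphi^3\delta^2$ and $2A=\varphi M+s_0P$. We always have $J\ge-2(3s-1)_+$, and $J=A(st-(3s-1)_+)$ if $A\le2$.

We need two facts about the entropy.

- The function $V/q$ increases on $(0,\frac12]$. Indeed, $\mathcal H'\ge2(1-2s)$ and $\mathcal H\le s\mathcal H'+2s$ show that even $\mathcal H/\sqrt Q$ increases.
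- The function $V$ is concave in $Q$, since $\mathcal H'/(1-2s)$ decreases on $(0,\frac12)$. Hence $V\le1+\gamma(Q-1)$. On $[\frac15,\frac35]$ this gives $V/q\le1+(\gamma-\frac13)(Q-1)$.

The function $L(t)=2\operatorname{artanh}(\varphi^{-3}\rho)$ is convex in $\rho$. If $\beta_1L(t)\ge\Lambda\rho-\Lambda_0$ and $v_*=(\Lambda/2\alpha)^{1/3}$, then
$$Z\ge\bar\alpha u^3-3(V/q-\alpha v_*^2)u+\alpha v_*^2uG(v/v_*)+\beta_2L(s)-\Lambda_0+\varepsilon J.\tag{3.1}$$
We may take $(\Lambda,\Lambda_0)=(1.577,0)$, with $\alpha v_*^2>0.8048$. The tangent at $\rho=0.8$ allows $(1.6355,0.0314)$, with $\alpha v_*^2>0.8246$. We also use $\bar\alpha u^3-3xu\ge-2x_+^{3/2}/\sqrt{\bar\alpha}$.

**Lemma 3.1.** The following bounds hold.

(a) If $s\le\frac15$, then $Z\ge0.4s$ and $Z\ge\min(0.083,\,0.35\rho)$.

(b) If $s\ge\frac35$, then $Z\ge\beta_2L(s)-2\varepsilon(3s-1)-0.506\ge0.15$.

(c) If $\frac15\le s\le\frac35$ and $A\ge1.9$, then $Z\ge\beta_2L(s)-2\varepsilon(3s-1)_+\ge0.18$.

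(d) If $\frac15\le s\le\frac35$ and $u\le0.4$, then $Z\ge0.094$. If also $s\ge\frac13$, then $Z\ge0.12$.

(e) In the remaining case,
$$Z\ge\tfrac34uG(v)+0.161(u+2)\bar u^2-1.2(\bar u\delta)_++(4.95u+0.8-\mathbf 1_{s<1/3})\delta^2+0.029(\rho+2)(\rho-1)^2 .$$

*Proof.* At $s=0.1,\,0.16,\,0.2,\,0.5$, the function $V/q$ is less than $0.675,\,0.798,\,0.8567,\,1.0226$, respectively. Thus (3.1) with $\Lambda=1.577$ gives (b), the first bound in (a), and $Z\ge0.083$ on $[0.1,0.2]$. For $s\le0.1$, use $\Lambda=1.22$, for which $\alpha v_*^2>0.678$, and keep the remaining $0.35\rho$.

In case (d), inequality (3.1) with $\Lambda=1.577$ gives
$$Z\ge0.158+0.851\delta+2.87\delta^2-0.341(\delta+0.0487)_+ .$$
For (c), Cauchy–Schwarz gives $\alpha M^2+\bar\alpha P^2\ge A^2/1.007$, so the first term of $Z$ exceeds $3VP$.

For (e), put $\varepsilon_1=\varepsilon\kappa$. We use the bound on $V/q$ together with
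$$\beta_1L(t)\ge\beta_1\log\varphi+(2\alpha-\varepsilon_1)(\rho-1)+0.029(\rho+2)(\rho-1)^2,$$
$$\beta_2L(s)\ge\beta_2(\log\varphi+\varphi\delta)+0.89\delta^2 .$$
Apart from the last term in (e), these bound $Z$ below by
$$\alpha uG(v)+\bar\alpha(u+2)\bar u^2-(3\gamma-1)\bar u\delta+(4.95u+0.89)\delta^2+\big[\varepsilon J-\varepsilon_1(\rho-1)+\varepsilon\varphi^2\delta\big].$$
Write $\varepsilon J=j_0(s)+j_1(s)\bar u+j_2(s)\bar v$. The formula for $J$ gives
$$j_0+\varepsilon\varphi^2\delta\ge-\mathbf 1_{s<1/3}\delta^2,\qquad|j_1-\varepsilon_1|\le0.015|\delta|,\qquad|j_2+\varepsilon_1|\le0.14|\delta|.$$
Moreover $\rho-1=\bar u-\bar v-\bar u\bar v+u\bar v^2/v$. Hence the bracket is at least
$$-\mathbf 1_{s<1/3}\delta^2-0.015|\bar u\delta|-|\bar v|(0.14|\delta|+0.0068|\bar u|)-0.0034uG(v).$$
Since $u\ge0.4$ and $v\le2.4$, we have $0.085uG(v)\ge0.062\bar v^2$. Completing the square in $\bar v$ proves (e). ∎

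**Corollary 3.2.** Let $\zeta(z)=\min\{2.7(z-s_0)^2,\ 0.021,\ 0.4z\}$. Then $Z\ge\zeta(s)$ and $Z\ge\zeta(t)$. In addition, $Z$ has these lower bounds:

| $z$ | $[\frac16,\frac14]$ | $\frac15$ | $\frac14$ | $\frac27$ | $\frac13$ | $\frac49$ | $\ge\frac12$ | $\ge\frac35$ |
|---|---|---|---|---|---|---|---|---|
| $s=z$ | .043 | .124 | .076 | .042 | .010 | .019 | .077 | .15 |
| $t=z$ | .046 | .074 | .046 | .025 | .007 | .013 | .054 | .083 |

*Proof.* For $s=\frac15,\frac14,\frac27$, use (c) if $A\ge1.9$. Otherwise use (3.1) with $\Lambda=1.6355$ and $J=ss_0u/q$. The values of $V/q$ are $0.85663$, $0.91308$ and $0.94437$.

For the other assertions only case (e) needs attention. Minimization in $u$ gives
$$Z\ge\delta^2\big(5.75-\mathbf 1_{s<1/3}-(1.2+4.95|\delta|)^2/1.545\big)\quad(\delta\le0),\qquad Z\ge5.75\delta^2-15.9\delta^4\quad(\delta\ge0.11),$$
and $Z\ge4.9\delta^2$ for all $\delta\ge0$. This proves the claims about $s$.

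Minimization in $\delta$ bounds the first four terms in (e) below by
$$\tfrac34uG(v)+\mu(u)\bar u^2,\qquad \mu(u)=0.161(u+2)-0.36/(4.95u-0.2).\tag{3.2}$$
If (3.2) is less than $0.054$, then $0.55<u<1.37$ and $0.8<v<1.23$. In that range, Cauchy–Schwarz applied to $\rho-1=\bar u-\rho\bar v$ shows that (3.2) is at least $0.22(\rho-1)^2$. Therefore
$$Z\ge\min\{0.054,\,0.22(\rho-1)^2\}+0.029(\rho+2)(\rho-1)^2,$$
which proves the claims about $t$. ∎

**Corollary 3.3.** Fix a neighbourhood of the golden step. Outside it, $\mathcal E\le CN^3Z^+$, and $Z^+$ can be small only if both $s$ and $t$ are small.

*Proof.* The second claim follows from Lemma 3.1. Let $Z_3$ be the first term of $Z$. Then $\mathcal E/N^3\ll Z_3+r$ and $Z\ge Z_3/2-C$, which settles the case $s\ge0.1$. For $s\le0.1$, the strict inequality $0.678>0.675$ in the proof of (a) leaves a fixed fraction of $Z_3$ unused. ∎

## 4 Optimality among permutation sets

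From now on $N=F_n$, and $o(1)$ refers to $n\to\infty$, uniformly in $X$.

### 4.1 Ranks and model steps

We treat two ends in parallel.

- At the *narrow end*, the $x$-gaps are called *integer gaps* and the $y$-gaps divided by $N$ are called *free gaps*. The *integer ratio* is $s$ and the *free ratio* is $t$. Tall faces are *incoming* and wide faces are *outgoing*.
- At the *flat end*, all these roles are exchanged.

A box has *rank* $k\ge2$ if its integer gaps are $(F_{k-1},F_{k-2},F_{k-1})$. A face has rank $k$ if its ordered integer gaps are $(F_{k-1},F_k)$. It has *reversed rank* $k\ge3$ if they are $(F_k,F_{k-1})$. The incoming faces of a rank $k$ box have rank $k-1$. Its outgoing faces have rank $k$ if it is a hinge, and reversed rank $k$ otherwise.

The boxes of $\Phi_n$ circumscribe the parallelograms spanned by consecutive lattice vectors $(F_k,(-1)^{k-1}F_{n-k})$. For each $2\le k\le n-1$ there are $N$ of them. They are hinges, of narrow rank $k$ and flat rank $n+1-k$. Equality holds in Proposition 2.2. Central symmetry and induction with (2.1) give
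$$wh=\frac N{(1-s)(1-t)+st},\qquad\tilde\sigma=-\frac{w^3h}{12}\Big[t\Big(s^3-\frac s{w^2}\Big)+(1-t)\Big((1-s)^3-\frac{1-s}{w^2}\Big)\Big].\tag{4.1}$$

The *model step* of rank $k$ is defined by (4.1), with the integer gaps of rank $k$ and with free ratio $s_0$. At the flat end we also replace $w^{-2}$ by $0$. Its free gaps add up to $\varphi^{2-k}$. Let $Z_k$ be its slack, and put $R_k=\sum_{i>k}Z_i$.

Under (4.1), the slack is a function of $(s,w^{-2},t)$ that vanishes to second order at $(s_0,0,s_0)$. So a step of $\Phi_n$ has slack $Z_k^{\rm narrow}+Z_{n+1-k}^{\rm flat}+O(N^{-2})$, and
$$\sum_{\text{steps of }\Phi_n}Z^+=2N(R_1^{\rm narrow}+R_1^{\rm flat})+o(1).\tag{4.2}$$

For an arbitrary step of rank $k$, write the free length as $\hat\omega\varphi^{2-k}$, where $\hat\omega=1+\omega$. Put $\xi=\hat\omega\cdot(\text{free ratio}-s_0)$. For a face $\tau$ of rank $k$, let $\ell_1$ and $\ell_2$ be the relative deviations of its free length and its second free gap from their model values. Define
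$$\psi_k(\tau)=R_k+\mathsf a_k\ell_1+\mathsf b_k(\ell_2-\ell_1)+\mathsf c_k(\sigma_\tau-\sigma_{\rm model})/U_k,$$
where $U_k$ is the model value of $\nu th/4$. For $k=1$ we omit the $\ell$-terms and take $U_1=U_2$.

In a hinge, an incoming face has $(\ell_1,\ell_2)=(\omega,\omega-\varphi\xi)$, and an outgoing face has $(\ell_1,\ell_2)=(\omega-\varphi\xi,\omega+\varphi^2\xi')$. By (2.1) we may therefore write
$$Z^++{Z^+}'-\sum_{\rm in}\psi_{k-1}+\sum_{\rm out}\psi_k=\mathcal B+\mathcal B',\tag{4.3}$$
where $\mathcal B$ depends on one step only. We choose the coefficients so that $\mathcal B$ and its gradient vanish at the model. They are computed in the Appendix, and are $O(k\varphi^{-2k})$.

Let $\lambda=1+(-1)^k\varphi^{-2k-2}$ be the model value of $A$, and let $P_k,D_k$ be the model values of $P,D$. Suppose that $A\le2$.

*At the narrow end*, put $f=Q\lambda^3$, $\hat P=P/\lambda=1+\bar P$, $\hat M=M/\lambda=1+\bar M$ and $d=\hat PD-D_k$. Subtracting the tangent plane from $Z^+$, and using convexity of $L(t)$ in $\rho$, gives
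$$\mathcal B\ge f\bar\alpha(\hat P+2)\bar P^2+\hat P\Big(\alpha f+\frac{\beta_1}{2\hat M}\Big)\bar M^2+\Big(2\alpha f-\frac{\beta_1}2\Big)\bar P\bar M+\tfrac34f(\hat Pd^2+2D_k\bar Pd).\tag{4.4}$$

*At the flat end*, put $\hat\nu=\hat\omega^3Q$ and $d=\hat\nu(D-D_k)$, and let $f$ be as in the Appendix. We use $V\le1+\gamma(Q-1)$, $(1-3s)_+\le15.43\delta^2$ and $\beta_2(L(s)-\log\varphi-\varphi\delta)\ge0.764\delta^2$. These give
$$\mathcal B\ge f\mathcal N+(9.195P_k-0.877\lambda)\hat\omega\delta^2+0.764\delta^2-\varphi\beta_2\omega\delta+\tfrac34P_k^3d^2/\hat\nu,\tag{4.5}$$
where
$$\mathcal N=\hat\nu-1-3\omega-\xi=(3+\omega)\omega^2+\hat\omega(\hat\omega+1)\omega\delta-\varphi^3\hat\omega^3\delta^2.$$

### 4.2 Good boxes

In rank $2$ we have $\omega=0$. At the flat end, (4.5) gives $\mathcal B\ge8.76\xi^2+\frac34P_2^3d^2/\hat\nu$. At the narrow end, $\tilde\sigma=0$, so $Z^+-\beta_1L(t)$ is a cubic in $t$. Replacing $L$ by its cubic Taylor polynomial gives $\mathcal B\ge3.2\xi^2+19.16\xi^3$. Accordingly, set
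$$W(\xi)=3.2\xi^2+19.16\xi^3\ \text{(narrow)},\qquad W(\xi)=8.7\xi^2\ \text{(flat)}.$$

A face of rank $2$ determines both values of $\xi$ in the box it leaves. They are $\delta_1=(\text{second free gap})-s_0$ and $\delta_2=1-(\text{free length})-s_0$. We now *redefine* $\psi_2$ by subtracting $\frac12(W(\delta_1)+W(\delta_2))$. Then
$$\psi_2=R_2+\Pi_1(\delta_1)+\Pi_2(\delta_2),\qquad\Pi_i(x)=l_ix-\tfrac12W(x),\tag{4.6}$$
where $(R_2,l_1,l_2)\approx(0.036,1.137,0.421)$ at the narrow end and $(0.0175,0.525,0.383)$ at the flat end. In (4.3), the rank $2$ remainder stays nonnegative, and the rank $3$ remainder gains $\frac12(W(\delta_1)+W(\delta_2))$.

Let the *cutoff* be $\lfloor0.3n\rfloor$ at the narrow end and $\lfloor0.6n\rfloor$ at the flat end. Hinges of ranks $2$ and $3$ are *good*. A hinge of rank $k\ge4$, up to the cutoff, is good if both incoming faces leave good boxes and it lies in the following *window*:

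- $\hat P,\hat P'\ge0.3$ and $A\le1.9$ at the narrow end;
- $|\omega|\le\frac14$ at the flat end.

Set $(\theta_3,\theta_4)=(0.041,0.020)$ at the narrow end and $(0.023,0.017)$ at the flat end. For $k\ge5$, set $\theta_k=0.0045\cdot3^{5-k}$.

**Lemma 4.1.** There is $c_0>0$ with the following property. If $\mathcal F$ is a set of outgoing faces of a good box of rank $k\ge3$, then
$$\sum_{\tau\in\mathcal F}\psi_k(\tau)\le(1-c_0)(\mathcal B+\mathcal B')+\theta_k|\mathcal F|.$$
The same holds with $O(k^2\varphi^{-4k})$ in place of $\theta_k$. At the flat end, good steps satisfy $\mathcal B\gg\omega^2+\delta^2+d^2$.

*Proof.* Call the supremum of $\sum_{\mathcal F}(\psi_k-R_k)-\mathcal B-\mathcal B'$, divided by $|\mathcal F|$, the *loss*. We bound it strictly below $\theta_k-R_k$. The estimates have uniform relative room, which provides $c_0$.

*Narrow end.* An outgoing face contributes
$$(\mathsf a_k-\mathsf b_k)\frac{\varphi^3\bar M-\bar P}{2\varphi}+\mathsf c_k\Big(d-\frac{\sqrt5\bar M+\bar P}2\Big)+\mathsf b_k\bar P'.\tag{4.7}$$
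If $|\mathcal F|=2$, each step receives (4.7) with $\bar P'$ replaced by $\bar P$.

For $k=3$, only the columns of $\mathbf t$ and $\mathbf b$ cross the box. Hence $S(H)=3H-h-N/2$ and $d\approx1.8240\bar M-\bar P/3$. Also $\delta_{1,2}=\pm\bar M/2-\kappa\bar P$. Adding the gain from (4.6) to (4.4), and using $h\le N$, gives
$$\mathcal B\ge(0.326+0.11\hat P)\bar P^2+2.45\bar M^2+0.66\hat Pd^2.$$
Expression (4.7) becomes $-0.1275\bar P+0.3584\bar M-0.0605\bar P'$. For $\hat P\ge0.6$, replace $\hat P$ by $0.6$ and maximize the quadratic. For $\hat P\le0.6$, discard the last term and maximize separately in $\bar P\le-0.4$ and in $\bar M$. The loss is less than $0.026$, while $R_3<0.0145$.

For $k\ge4$, the coefficient of $\bar M^2$ in (4.4) is at least $1.5\hat P$. For $k=4$, expression (4.7) is $0.0326\bar P-0.1755\bar M+0.0116d+0.1258\bar P'$. After maximizing in $\bar M$ and $d$, the loss for $|\mathcal F|=2$ is at most the maximum of
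$$0.1584\bar P+\frac1{\hat P}\Big[\frac{(0.1755+0.077|\bar P|)^2}6+\frac{(0.0117+0.188|\bar P|)^2}{3.12}\Big]-0.168(\hat P+2)\bar P^2 .$$
Using $1/\hat P\le1+(-\bar P)_+/0.3$, we bound this by $0.019$. For one face the same computation gives $0.015$. Also $R_4<0.0008$.

For $k=5,6,7,8$, the same method gives losses below $0.003$, $0.0012$, $0.0002$ and $0.0001$. For $k\ge9$, use the decay bounds in the Appendix.

*Flat end.* Let $S_k$ be as in the Appendix, and put $E=\mathsf c_k(S_k+1)+\mathsf c_k^2/(3P_k^3)$. Use (2.1), and absorb the terms linear in $d$ by the last term of (4.5). An outgoing face then contributes at most
$$\mathsf a_k\omega+\varphi(\mathsf b_k-\mathsf a_k)\xi+\varphi^2\mathsf b_k\xi'+\frac{\mathsf c_k^2}{3P_k^3}+E\big[(1-s)(\hat\nu'-1)+s'(\hat\nu-1)+\delta'-\delta\big].$$
Substitute $\hat\nu-1=3\omega+\xi+\mathcal N$ and $\xi=\delta+\omega\delta$. Move all nonlinear terms into (4.5). This changes $f$ by at most $|E|$.

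For $k=3$, we have $E\approx0.0544$ and $\hat\omega\le\varphi$, and the new $f$ lies in $[0.828,0.883]$. The gain from (4.6) is $4.35(s_0\omega^2+s_0^2(\omega-\varphi\xi)^2)$. Thus the nonlinear part is at least
$$\big(0.828(3+\omega)+2.296\big)\omega^2-1.95|\omega\delta|+(0.764+6.99\hat\omega+1.66\hat\omega^2-3.741\hat\omega^3)\delta^2 .$$
Since $\delta^2\le s_0$, this is at least $1.4\omega^2-1.95|\omega\delta|+4.4\delta^2$. The linear coefficients of $(\omega,\delta)$ are bounded in modulus by $(0.042,0.471)$ for each step if $|\mathcal F|=2$. If $|\mathcal F|=1$, the bounds are $(0.021,0.392)$ and $(0.021,0.134)$. Including the constant $0.0026$, the loss is below $0.020$, while $R_3<0.0028$.

For $k\ge4$, the window gives the lower bound $2.68(\omega^2+\delta^2)-1.7|\omega\delta|$. The losses for $k=4,\dots,8$ are then below $0.016$, $0.0037$, $0.001$, $0.0002$ and $0.0001$, and $R_4<0.0005$. The Appendix again covers $k\ge9$.

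The last two assertions follow from the same quadratic bounds. ∎

### 4.3 All other boxes

Define $\eta_k=\theta_k+2\eta_{k+1}$ by $\eta_k=3\theta_k$ for $k\ge5$. Thus $\eta_4=0.047$ at the narrow end and $0.044$ at the flat end. Put $\theta_3^*=0.06$ at the narrow end and $0.027$ at the flat end, and $\theta_k^*=\theta_{k-1}$ for $k\ge4$.

At each end we give a *price* to every face whose rank or reversed rank is at most the cutoff.

- Faces of rank $1$ or $2$, and faces between two good boxes, have price $\psi_k$.
- Any other face of rank $k$ that leaves a good box has price $\theta_k$, or $0$ if $k$ is the cutoff.
- A face of rank $k$ that leaves a box which is not good has price $-\eta_k$. Necessarily $k\ge4$.
- A face of reversed rank $k$ has price $\theta_k^*$.

The *charge* of a box is the sum of its incoming prices minus the sum of its outgoing prices.

**Lemma 4.2.** If $c_0>0$ is small enough, the charge of a box that is not good is at most $(1-c_0)(Z+Z')$.

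*Proof.* We describe a box by its integer gaps, up to reversal, and use Corollary 3.2 throughout.

**1. Boxes of rank $k\ge4$.** The charge is nonpositive for a non-hinge and for ranks beyond the cutoff. For a hinge with an incoming face of price $-\eta_{k-1}$, it is at most $\theta_{k-1}-\eta_{k-1}+2\eta_k=0$. Otherwise the box is outside the window. Its charge is then at most $2\theta_3+2\eta_4$, which is $0.178$ at the narrow end and $0.134$ at the flat end.

At the narrow end, $s\in[\frac38,\frac25]$, and some step has $u\le0.305$ or $A\ge1.9$. By (3.1) or Lemma 3.1(c), it has $Z\ge0.19$.

At the flat end, both steps have $Z\ge0.07$. Only case (e) needs checking. If $\omega<-\frac14$, then $v<0.766$ and $u<0.81$, and (3.2) applies. If $\omega>\frac14$ and $\delta\le-0.12$, then $u>1.07$ and the $\delta^2$ term suffices. Otherwise $u>1.144$ and $v>1.165$, and (3.2) applies again.

**2. Boxes $(1,1,c)$ at the flat end.** By (4.6), $\psi_2\le0.042$, and $\psi_2\le0.026$ if $\delta_1\le0$.

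For the non-hinge $(1,1,1)$, a step has to pay only if $\delta_1>0$, that is, $\hat\omega s>1/\varphi$. It then pays at most $0.015$. In this case $s\ge0.46$ or $\hat\omega\ge1.34$, so $Z\ge0.016$.

For $c=2$, $c=3$ and $c\ge4$, the charges are at most $0.065$, $0.086$ and $0.042$. The available slacks are at least $0.1$, $0.157$ and $0.083$.

**3. Boxes $(1,1,c)$ at the narrow end.** Here $\Pi_1\le0.103$. Moreover $\Pi_1\le0$ for $\delta_1\le0$, and $\Pi_1\le0.0563$ if the second free gap is at most $0.437$. Also $R_2+\Pi_2\le0.055$ for $h\le0.92N$, and $R_2+\Pi_2\le0.176$ always.

In the non-hinge $(1,1,1)$, the second free gap of an incoming face is $th/N$ for one of the steps. If $\delta_1>0$, that step has $u>1.55$ and $Z\ge0.17$. If $h>0.92N$, then $A>1.457$ and $Z\ge0.12$. If both hold, then $Z\ge0.25$. These bounds come from Lemma 3.1(d),(e), and each exceeds $\psi_2-\theta_3^*$.

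Let $c\ge2$ and $h>0.92N$. For $c=2,3$, the charge is at most $0.326$, and Lemma 3.1(c) gives $Z\ge0.5$. For $c\ge4$ and any $h$, the charge is at most $0.279$, and Lemma 3.1(b) and the table give $Z+Z'\ge0.31$. For $c=3$ and $h\le0.92N$, the charge is at most $0.205<0.15+0.124$.

There remains $(1,1,2)$ with $h\le0.92N$. Its charge is at most $0.096+\Pi_1$, and $Z+Z'\ge0.153$. This suffices unless the second free gap exceeds $0.437$, in which case we need $Z+Z'>0.199$. In a non-hinge, the step with $s=\frac12$ then has $u>2.4$, so $Z\ge0.5$. In a hinge, we may assume $A\le1.9$, and the step with $s=\frac14$ has $(1-t)h>0.437N$. With $\Lambda=1.6355$, this gives $v/v_*\ge1.065+0.238u$. Then (3.1) yields
$$Z\ge0.076+\bar\alpha(u-0.732)^2(u+1.464)+0.82\,u\,G(1.065+0.238u)\ge0.126.$$
Hence $Z+Z'\ge0.203$.

**4. The remaining boxes.** Outgoing faces of reversed rank only lower the charge, so we ignore them. A box without a rank has at most one outgoing face with a rank. If two faces can contribute, the gaps have one of the following forms, where $j\ge3$.

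| integer gaps | integer ratios | charge at most |
|---|---|---|
| $(F_{j-1},F_j,F_{j-1})$ | both $\frac14$ ($j=3$), $\frac27$ ($j=4$), or in between | $2\theta_j^*$ |
| $(F_{j-1},F_j,F_{j+1})$ | $\frac12$, and one in $[\frac16,\frac15]$ | $\theta_j^*+\theta_{j+1}$ |
| $(F_{j-1},F_j,F_j)$ | one is $\frac15$ ($j=3$), $\frac14$ ($j=4$), or in between | $\theta_j^*+\eta_{j+1}$ |
| $\{a,b\}=\{F_{j-1},F_j\}$, $c=F_{j+2}$ | one is at least $\frac35$ | $\max(\theta_j,\theta_j^*)+\eta_{j+2}$ |

In every row, Corollary 3.2 gives a strictly larger slack.

Suppose finally that only one face contributes.

- *Incoming, of rank $k$.* One ratio is $z=c/(c+F_{k+1})$ with $c\ne F_k$. For $k=3$ we have $z\ge\frac12$. For $k=4$, either $z=\frac27$, or $z\ge\frac12$, or the two ratios are $\frac13$ and $\frac49$. For $k\ge5$, we have $|z-s_0|\ge1/(3F_{k+1})$ and $z\ge1/(F_{k+1}+1)$.
- *Incoming, of reversed rank $k$.* Either one ratio exceeds $\frac12$, or $k=4$ and one ratio is $\frac16$ or $\frac29$, or $k\ge5$ and one ratio lies in $[1/(F_{k+1}+1),\frac27]$.
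- *Outgoing, of rank $k$.* Here $k\ge5$. One ratio is at least $\frac35$, or equals $i/F_{k+1}$ with $i\neq F_{k-1}$.

Corollary 3.2 exceeds $\theta_k$, $\theta_k^*$ and $\eta_k$, respectively. Since $3>\varphi^2$, the relative room is uniform in $k$. ∎

### 4.4 Proof of Theorem 1.1

Call a box *mixed* if it has priced faces for both ends. Define $\Omega\ge0$ on boxes by the first applicable rule:

- $\Omega=1+Z^++{Z^+}'$ if the box is mixed;
- $\Omega=0$ if it is good at the narrow end;
- $\Omega=\sum_{\rm steps}(\omega^2+\delta^2+d^2)$ if it is good at the flat end;
- $\Omega=Z^++{Z^+}'$ otherwise.

**Proposition 4.3.** There is $c_1>0$ such that
$$\Delta:=\frac{2N}{e_0}\big(I(X)-I(\Phi_n)\big)\ge c_1\sum_{\rm boxes}\Omega-o(1).$$

*Proof.* We claim that the slack of every box exceeds its total charge by at least $c_1\Omega$. For boxes that are not mixed, this follows from (4.3) and Lemmas 4.1 and 4.2.

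The charge of a mixed box is at most $C+(r+r')/2$. Since $Z\ge\beta_1L(t)+\beta_2L(s)-C$, the claim holds if one of its ratios is sufficiently close to $1$. Otherwise $w\ll N^{0.3}$ and $h\ll N^{0.6}$, so $A=o(1)$. The integer gaps of the priced faces differ by a factor of at most $2$. This forces $L(s)+L(s')\ge\log\frac32$, and likewise for $t$. Hence $Z+Z'\ge1.68-o(1)$. Such a box can be good only in rank $3$. The bounds for $\psi_2$, and the value of $\psi_3$ at zero free length, show that its total charge is at most $1.1+(r+r')/2$. This proves the claim.

When we sum over boxes, all prices cancel except those of rank $1$. These add up to $2N(R_1^{\rm narrow}+R_1^{\rm flat})+o(1)$. Indeed, degenerate faces have $\sigma=0$, while initial triangles have mean $\sigma$ equal to $-(N^3-N)/12$ and model value $-N^3/12$. Now apply (4.2) and Proposition 2.2. ∎

Suppose that some box has no narrow rank, and choose one of least width. Its tall faces are wide faces of narrower boxes. Hence $\{a,b\}$ and $\{b,c\}$ are pairs of consecutive Fibonacci numbers. The box is therefore $(1,1,2)$ or occurs in the first two rows of the table in Lemma 4.2. One of its steps has $s\in[\frac16,\frac27]$, so $\Omega\gg1$. Thus $\Delta\gg1$ for large $n$.

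Otherwise every box of width $N$ has $x$-gaps $(F_{n-2},F_{n-3},F_{n-2})$. This says that, at each point, the points in the two adjacent rows have opposite horizontal offsets $\pm F_{n-2}$ modulo $N$. Hence $X$ is a translate of $\{(\pm jF_{n-2},j)\}$, which is equivalent to $\Phi_n$. This proves Theorem 1.1. ∎

## 5 Optimality among all configurations

Regard $I$ as a function of the $2N$ coordinates on the unit torus.

**Proposition 5.1.** For large $n$, every permutation set with $N=F_n$ points satisfies
$$|\nabla I(X)|^2\le CN\big(I(X)-I(\Phi_n)\big).$$

*Proof.* At a lattice the gradient vanishes by symmetry. So we may assume $\Delta\gg1$, and then $\sum\Omega\ll\Delta$. By exchanging coordinates, it suffices to treat $g_i=\partial I/\partial y_i$. In this proof, "good" refers to the flat end. Call a step *tame* if it lies in a small fixed neighbourhood of the golden step.

*Counting good boxes.* Let $N-m_k$ be the number of good boxes of rank $k$. We claim that, up to the cutoff,
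$$m_k\ll2^k\Delta.\tag{5.1}$$
We have $m_2=0$. Exactly $2(m_{k+1}-m_k)$ faces leave good boxes of rank $k$ and enter boxes that are not good. Discard those adjacent to a box whose $\Omega$ exceeds a small constant. This removes $O(\Delta)$ faces.

A remaining face $\tau$ is close to its model. By Corollary 3.3 and the table in §2.1, it enters a hinge with two tame steps. The other incoming face $\tau'$ has height within $10\%$ of $F_{k+1}$. It does not leave a good box, since otherwise this hinge would be good.

A chain contains at most one such $\tau'$, because a tame step multiplies the height by more than $\frac32$. Exactly $2m_k$ chains contain no outgoing face of a good box of rank $k$. If the chain of $\tau'$ does contain such a face, that face precedes $\tau'$ and has a step with $t\le0.1$, so it was discarded. Therefore $2(m_{k+1}-m_k)\le2m_k+O(\Delta)$, which proves (5.1).

*Expanding the gradient.* Consider the circle half a row below the $i$th point. Since $K'=-\beta$, we have $g_i=\text{const}-2\int\mathcal D(x,y)\beta(x-x_i)\,dx$ on this circle. The Haar expansion of Lemma 2.1 gives
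$$g_i=\text{const}+N^{-3}\sum_HS_{i,H},$$
where $S_{i,H}$ belongs to the top triangle whose apex is at height $H$ above the circle. As $\sum g_i=0$, we have $\sum g_i^2\le\sum(g_i-g)^2$ for any constant $g$.

For $F_k<H<F_{k+1}$, with $k$ up to the cutoff, let $b_H=O(H^{-2})$ be the model value of $N^{-3}S(H)$. For larger $H$, let $b_H=0$. Subtract $\sum_Hb_H$ from every $g_i$. Set aside the terms $N^{-3}S_{i,H}$ from steps that are neither good nor tame, and call the remaining summands $Y_{i,H}$.

For a good step, $Y_{i,H}\ll H^{-2}\sqrt\Omega$. In all other cases $Y_{i,H}\ll H^{-2}$. For given $H$, these other cases concern $m_k$ circles, or at most $N$ beyond the cutoff. By Cauchy–Schwarz and (5.1),
$$\sum_i\Big(\sum_HY_{i,H}\Big)^2\ll\sum_{i,H}H^{5/4}Y_{i,H}^2\ll\sum\Omega+\Delta\sum_k2^k\varphi^{-7k/4}+N\varphi^{-1.05n}\ll\Delta,$$
because $\varphi^{7/4}>2$.

For the terms set aside, use $(\sum S)^2\le(\sum\nu)(\sum S^2/\nu)$ on each circle. Boxes that are good at the narrow end have $w\ll N^{0.3}$, so for them $\sum\nu\ll N^{1.6}$. Their total contribution is
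$$\ll N^{-4.4}\sum\mathcal E\ll N^{-1.4}(N\log N+\Delta).$$
For the other boxes, $\sum\nu\le N^3/3$, and Corollary 3.3 bounds the total contribution by $O(\sum\Omega)$. Thus $\sum g_i^2\ll\Delta$. ∎

*Proof of Theorem 1.2.* Let $Y$ be any $N$-point configuration. Order each coordinate, breaking ties arbitrarily, and let $X$ be the permutation set with the same orderings. After translating $Y$, write $Y=X+\mathbf z$, where the horizontal and vertical displacements each have mean zero.

The function $f_6$ is logarithmically convex on $[0,1]$. Hence $E_6$ is convex on the segment from $X$ to $Y$, as observed in [7] and used in [2]. Since $K$ is quadratic on $[0,1]$,
$$(I_1+I_2)(Y)=(I_1+I_2)(X)+N|\mathbf z|^2.$$
Put $\vartheta=1/p-1/6$. By (1.1), $p^{-2}E_p=E_6/36+\vartheta(I_1+I_2)+\text{const}$. Therefore
$$\frac{E_p(Y)-E_p(\Phi_n)}{p^2}\ge I(X)-I(\Phi_n)+\langle\nabla I(X),\mathbf z\rangle+\vartheta N|\mathbf z|^2 .$$
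Choose $p_0$ so that $\vartheta\ge C$ for $p\le p_0$, with $C$ from Proposition 5.1. The right side is then at least
$$\tfrac12\big(I(X)-I(\Phi_n)\big)+\tfrac12\vartheta N|\mathbf z|^2.$$
By Theorem 1.1, this is positive unless $\mathbf z=0$ and $X$ is equivalent to $\Phi_n$. ∎

## Appendix: The coefficients of the prices

All quantities here are evaluated at the model of rank $k$. In particular, $D_k$ is read from (4.1). Stationarity of $\mathcal B$ in $d$ is a recursion for $\mathsf c_k$. We solve it as follows, and write $\Gamma_\omega,\Gamma_\xi$ for the derivatives that remain after the $\sigma$-terms have been subtracted.

**Narrow end.** The deviations of $\sigma/U_k$ and $\tilde\sigma/U_k$ are $d-\frac12(\sqrt5\bar M\pm\bar P)$. Take
$$\mathsf c_k=\tfrac32f\sum_{i>k}D_i\varphi^{2k-2i}.$$
Then $\Gamma_\omega=\Gamma_P+\Gamma_M$ and $\Gamma_\xi=\varphi^2\Gamma_P-\Gamma_M/\varphi$, where
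$$\Gamma_P=(3-2\alpha)f-3\lambda V+\tfrac12\beta_1+\tfrac12\varepsilon\lambda s_0(1-s)+\tfrac34fD_k(D_k-1)-\mathsf c_k,$$
$$\Gamma_M=2\alpha f(1+D_k)-\tfrac12\beta_1-\tfrac12\varepsilon\lambda\varphi(3s-1).$$

**Flat end.** Put $S_k=-1-\frac13(F_k/F_{k-1}+\varphi^{-3})$. Then $\sigma/U_k=d+S_k\hat\nu$ and $\tilde\sigma/U_k=d+(S_k+1)\hat\nu$. For $k\ge2$, take
$$\mathsf c_k=-\tfrac32P_k^3F_{k-1}^{-2}\sum_{i=3}^kD_iF_{i-1}^2,\qquad f=P_k(\alpha M^2+\bar\alpha P_k^2)+\tfrac34P_k^3D_k(D_k-2S_k)+\mathsf c_k .$$
For $k=2,\dots,6$, this gives $f\approx0.8927,\ 0.8828,\ 1.0140,\ 0.9852,\ 1.0026$. Moreover
$$\Gamma_\omega=3f-3P_k+\varepsilon\lambda s_0(t-s_0),\qquad\Gamma_\xi=f-3\gamma P_k+\varphi\beta_2+\varepsilon\lambda(t-3),$$
with $t-3$ replaced by $-2$ when $k=2$.

**Both ends.** The coefficient $\mathsf c_1$ is fixed by stationarity in $d$ at rank $2$. Put $\mathsf o_k=\varphi^3\mathsf b_k-\varphi\mathsf a_k$ and $\mathsf b_1=0$. Stationarity in $\omega$ and $\xi$ holds if
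$$\mathsf a_k=\sum_{i>k}\Gamma_\omega(i),\qquad\mathsf o_k=-\Gamma_\xi(k)-\varphi\mathsf b_{k-1}.$$
The rounded values follow.

| $k$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| narrow $Z_k$ | .4563 | .0216 | .0136 | .0005 | .0003 | .0000 | .0000 |
| narrow $\mathsf a_k$ | .0270 | .1786 | .0017 | .0249 | .0002 | .0036 | .0000 |
| narrow $\mathsf o_k$ | 1.797 | −.545 | .530 | −.165 | .116 | −.038 | .022 |
| narrow $\mathsf c_k$ | .0909 | .0644 | .0116 | .0110 | .0016 | .0016 | .0002 |
| flat $Z_k$ | .1411 | .0147 | .0024 | .0003 | .0000 | .0000 | .0000 |
| flat $\mathsf a_k$ | −.0361 | −.1213 | .0035 | −.0159 | .0007 | −.0023 | .0001 |
| flat $\mathsf o_k$ | .908 | −.524 | .382 | −.180 | .094 | −.041 | .019 |
| flat $\mathsf c_k$ | 0 | −.0694 | .0077 | −.0106 | .0012 | −.0015 | .0002 |

For $k\ge9$, inserting Binet's formula gives, at both ends,
$$|\Gamma_\omega|\le9\varphi^{-2k},\qquad|\Gamma_\xi|\le23\varphi^{-2k},\qquad|\mathsf c_k|\le2\varphi^{-2k},\qquad Z_k\le40\varphi^{-4k}.$$
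Since $\mathsf o_k=-\Gamma_\xi-\varphi^{-2}\mathsf o_{k-1}-\mathsf a_{k-1}/\varphi$, induction yields
$$|\mathsf a_k|\le6\varphi^{-2k},\qquad|\mathsf o_k|\le(32k-205)\varphi^{-2k}\qquad(k\ge8).$$

**Remark.** The decimal values in this paper were evaluated without machine assistance. The model slacks admit an independent check. Proposition 2.2, (4.2) and the table give $I(\Phi_n)=e_0n-0.00472\ldots+o(1)$. The exact formula of Haase and Nagel [6] gives the constant $-17/3600=-0.004722\ldots$.
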